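\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\OO}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\Pic}{\operatorname{Pic}^0}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Two characterizations of elliptic factors]{Elementary proofs of two characterizations of abelian varieties with an elliptic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alvarado and Pareschi proved that a principally polarized abelian variety splits off an elliptic curve exactly when a certain graded module over the symmetric algebra of $H^0(2\Theta)$ is not generated in degree zero. We give a short proof based on one family of theta functions of order five, the products $\theta(2z+y)\theta(z-2y+c)$. It needs no Fourier-Mukai transform, no generic vanishing and no earlier theorem on multiplication maps, and it determines all points and twists at which generation fails. We also give elementary proofs of their second characterization, by higher gaussian maps or by separation of jets.
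\end{abstract}

\maketitle

\section{Introduction}

Hyperelliptic curves can be recognized by the failure of certain multiplication maps, and of certain gaussian maps, to be surjective. Alvarado and Pareschi \cite{ap} discovered that the same two tests recognize the polarized abelian varieties \emph{with an elliptic factor}. By this we mean the polarized products $E\times B$, where $E$ is a principally polarized elliptic curve and $B$ may be a point. The purpose of this note is to deduce their theorems from the first properties of theta functions.

\subsection{First characterization}
For a line bundle $H$ and a coherent sheaf $F$ on an abelian variety $A$, consider
\[
\R_{A,H}(F)=\bigoplus_{n\ge0}H^0(A,F\otimes H^{n})
\]
as a graded module over the symmetric algebra of $H^0(A,H)$. Our main object is the following result.

\begin{theoremalpha}[{\cite[Theorem A]{ap}}]\label{A}
For a principally polarized abelian variety $(A,\OO_A(\Theta))$ these conditions are equivalent:
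\begin{enumerate}
\item $A$ has an elliptic factor.
\item Given any $x\in A$, one can find $\alpha\in\Pic A$ for which
\begin{equation}\label{module}
\R_{A,\OO_A(2\Theta)}(\I_x(3\Theta)\otimes P_\alpha)
\end{equation}
fails to be generated in degree $0$.
\item The module \eqref{module} fails to be generated in degree $0$ for at least one pair $(x,\alpha)$.
\end{enumerate}
\end{theoremalpha}

\begin{corollaryalpha}[{cf.\ \cite[Corollary B]{ap}}]\label{B}
Let $e\in A$ be the origin. Then $A$ has an elliptic factor if and only if, for some symmetric divisor $\Theta$ in the class of the principal polarization, the map
\begin{equation}\label{single}
H^0(\OO_A(2\Theta))\otimes H^0(\I_e(3\Theta))\to H^0(\I_e(5\Theta))
\end{equation}
is not surjective.
\end{corollaryalpha}

The choice of $\Theta$ matters here, see Section \ref{remarks}.

\smallskip
\noindent\emph{The proof of Alvarado and Pareschi.} In \cite{ap}, Theorem \ref{A} is reduced, with the help of Koizumi's theorem \cite{koizumi}, to the global generation of a twist of the kernel bundle of $\OO_A(2\Theta)$. This is obtained from generic vanishing and Pareschi's generation criterion \cite{pareschi}. To apply the criterion one has to know that a certain Fourier-Mukai transform is pure, with reduced and irreducible support. That in turn takes a Chern class computation and Kempf's formula \cite{kempf} for the rank of the multiplication of second order theta functions. We know of no other proof in the literature.

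\smallskip
\noindent\emph{The present proof.} None of these results is used below. Let $\theta$ be an equation of a symmetric theta divisor, and let $c\in A$ correspond to $\alpha$. As $y$ varies in $A$, the sections
\[
\sigma_y(z)=\theta(2z+y)\,\theta(z-2y+c)
\]
span $H^0(\OO_A(5\Theta)\otimes P_\alpha)$. Hence a linear form $\lambda$ on this space is determined by $\lambda(\sigma_y)$, a theta function of order $5$ in $y$. If $A$ has no elliptic factor and $\lambda$ kills all products coming from degree $0$ of \eqref{module}, the addition formula forces $\lambda(\sigma_y)$ to be divisible by $\theta(x-2y+c)$, which has order $4$. The quotient has order $1$, so $\lambda$ is unique up to a scalar: it is evaluation at $x$. This settles degree $1$, and the higher degrees follow in a few lines.

The ingredients are classical. The addition formula, in the form given by Mumford \cite[\S3]{mumford}, is the traditional way to study products of second order theta functions; see \cite{kempf,ohbuchi} and the discussion in \cite[\S2]{ps}. The spanning property of the $\sigma_y$ is an order five analog of Wirtinger duality, in the spirit of Koizumi's rank theorem \cite{koizumi}. Splitting off a moving translate of $\Theta$ from $3\Theta$ is a standard device, also used in \cite{ap}, and the translates of $\Theta$ by $2$-torsion points are counted in both \cite{ps} and \cite{ap}. What we add is the divisibility argument in the variable $y$.

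\subsection{Second characterization}
Here the polarization is arbitrary. The gaussian maps $\gamma^p$ and the term $p$-immersive are recalled in \S\ref{notation}(\ref{gauss}).

\begin{theoremalpha}[{\cite[Theorems C and D]{ap}}]\label{C}
Let $L$ be an ample line bundle on an abelian variety $A$, fix $p\ge2$, and put $N=L^{p+1}$. These conditions are equivalent:
\begin{enumerate}
\item $(A,L)$ has an elliptic factor.
\item $\gamma^p_{N^2,N^2\otimes P_\alpha}$ is not surjective for some $\alpha\in\Pic A$.
\item $\gamma^p_{N^2,N^2}$ is not surjective.
\item $N\otimes P_\alpha$ is not $p$-immersive for some $\alpha\in\Pic A$.
\end{enumerate}
\end{theoremalpha}

In \cite{ap} the statement on jets is derived from the M-regularity criterion of Pareschi and Popa \cite{pp}. It is then transferred to gaussian maps by Alvarado's theory of thresholds \cite{alvarado}, and the authors ask for a direct argument. We give one in Section \ref{second}, which is independent of Section \ref{first}.

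\section{Notation and basic facts}\label{notation}

The ground field is algebraically closed of characteristic zero. The statements quoted from \cite{bl} hold over it by the Lefschetz principle.

\begin{enumerate}
\item \emph{Line bundles and sections.} We write $t_a$ for translation by $a$, $A[m]$ for the $m$-torsion, $P_\alpha$ for the line bundle given by $\alpha\in\Pic A$, and $\equiv$ for numerical equivalence. If $U,W$ are spaces of sections, $U\cdot W$ is the span of the products. Isomorphisms of line bundles on an abelian variety are unique up to scalars, and these scalars will play no role. If $L$ is ample and $m\ge2$, then $L^m\otimes P_\alpha$ is base point free, by the theorem of the square.

\smallskip
\item\label{dec} \emph{Decomposition theorem} (\cite[Theorem 4.3.1]{bl}). For $L$ ample,
\[
(A,L)\cong(A_0,L_0)\times(A_1,\OO(\Theta_1))\times\dots\times(A_r,\OO(\Theta_r)),
\]
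where each $\Theta_i$ is a prime divisor defining a principal polarization, and the fixed components of $|L|$ are the preimages $\pi_i^{-1}(\Theta_i)$ under the projections. If $L=\OO_A(\Theta)$ is principal, then $A_0$ is a point and $\Theta=\sum\pi_i^{-1}(\Theta_i)$ is reduced. We call $\pi_i^{-1}(\Theta_i)$ an \emph{elliptic component} if $\dim A_i=1$. Such a component exists exactly when $(A,L)$ has an elliptic factor.

\smallskip
\item\label{span} \emph{Spanning sets.} The theta group of an ample line bundle acts irreducibly on its sections (\cite[\S1, Theorem 2]{mumford}). We use this in the following form. Let $\Theta$ be principal and $N\equiv m\Theta$ with $m\ge1$. A nonempty set of nonzero sections of $N$ spans $H^0(N)$ if the set of their divisors is stable under translation by $A[m]$.

\smallskip
\item \emph{Addition formula.} Let $\xi\colon A\times A\to A\times A$ be the isogeny $\xi(z,w)=(w+z,w-z)$. If $N$ is symmetric and $N_\beta=N\otimes P_\beta$, then
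\begin{equation}\label{xi}
\xi^*(N_\beta\boxtimes N_\beta)\cong N^2\boxtimes(N^2\otimes P_{2\beta}).
\end{equation}
This follows from the seesaw principle: the left side restricts to $t_w^*N_\beta\otimes(-1)^*t_w^*N_\beta\cong N^2$ on every $A\times\{w\}$, and to $N_\beta^2$ on $\{e\}\times A$. Recall that every ample line bundle has a symmetric translate.

\smallskip
\item\label{gauss} \emph{Gaussian maps and jets.} Let $\Delta\subset A\times A$ be the diagonal and $T^*=\I_e/\I_e^2$. For line bundles $M,M'$ we have the natural maps
\begin{align*}
\gamma^p_{M,M'}&\colon H^0(\I_\Delta^p\otimes(M\boxtimes M'))\to H^0((\I_\Delta^p/\I_\Delta^{p+1})\otimes(M\boxtimes M')),\\
j^p_M&\colon H^0(\I_e^p\otimes M)\to H^0((\I_e^p/\I_e^{p+1})\otimes M)\cong S^pT^*.
\end{align*}
One calls $M$ \emph{$p$-immersive} if $H^0(M)\to H^0(M\otimes\OO_A/\I_x^{p+1})$ is onto for all $x\in A$. At $x=e$ this holds if $j^0_M,\dots,j^p_M$ are onto.

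\smallskip
\item\label{tangent} \emph{Tangent hyperplanes} (needed only for Theorem \ref{C}). If $L$ is ample, a general $X\in|L|$ is reduced (\cite[\S4.1]{bl}). For reduced $X\in|L|$, the conormal lines at the smooth points of $X$, translated to $e$, span $T^*$ (\cite[Proposition 4.4.1]{bl}).
\end{enumerate}

\section{Proof of Theorem \ref{A}}\label{first}

In this section $L=\OO_A(\Theta)$ is principal, $V=H^0(L^2)$, and $\theta$ is a nonzero section of $L$. An expression such as $\theta(2z+y)$ denotes the pullback of $\theta$ by the indicated morphism. We identify $A$ with $\Pic A$ by $P_c=t_c^*L\otimes L^{-1}$, so that $\theta(z+c)$ is a section of $L\otimes P_c$.

\subsection{First reduction}
Fix $x,c\in A$ and put
\[
R_n=H^0(L^{2n+3}\otimes P_c),\qquad R'_n=H^0(\I_x\otimes L^{2n+3}\otimes P_c).
\]
Then $R'=\bigoplus_{n\ge0} R'_n$ is the module \eqref{module}. By base point freeness, $R'_n$ is a hyperplane in $R_n$. We prove the following sharper form of Theorem \ref{A}.

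\begin{theorem}\label{sharp}
\emph{(a)} If $x+c$ lies on an elliptic component of $\Theta$, then $V\cdot R'_0\ne R'_1$.

\noindent\emph{(b)} Otherwise $R'$ is generated in degree $0$.
\end{theorem}

In Theorem \ref{A}, part (a) gives (1) $\Rightarrow$ (2), part (b) gives (3) $\Rightarrow$ (1), and (2) $\Rightarrow$ (3) is trivial. Corollary \ref{B} is the case $x=c=e$, because $E\times B$ carries a symmetric theta divisor containing $\{e\}\times B$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $A=E\times B$ be the splitting given by the component, let $C$ be the translate of $E$ through $x$, and let $H=L^2|_C$, of degree $2$. The hypothesis says that $(L\otimes P_c)|_C\cong\OO_C(x)$. Hence $R'_n$ restricts to
\[
H^0\bigl(C,(L^{2n+3}\otimes P_c)|_C(-x)\bigr)=H^0(C,H^{n+1}).
\]
The restriction is onto, by the K\"unneth formula and base point freeness on $B$. So the restriction of $R'_1$ has dimension $4$. That of $V\cdot R'_0$ lies in the image of $S^2H^0(C,H)$, which has dimension at most $3$.
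\end{proof}

\subsection{Second reduction}
Part (b) is unchanged if we translate $\Theta$ and $x$ together, so from now on $\Theta$ is symmetric. Set
\[
\sigma_y(z)=\theta(2z+y)\,\theta(z-2y+c),\qquad D=\{y\in A: x-2y+c\in\Theta\}.
\]
The divisor $D$ is an \'etale pullback of $\Theta$. It is therefore reduced, and $D\equiv4\Theta$. We need two lemmas.

\begin{lemma}\label{sigma}
Each $\sigma_y$ belongs to $R_1=H^0(L^5\otimes P_c)$. Moreover:
\begin{enumerate}
\item If $y\notin\Theta$, then $\sigma_y\in V\cdot R_0$. If $y\in D\smallsetminus\Theta$, then $\sigma_y\in V\cdot R'_0$.
\item There are a line bundle $G\equiv5\Theta$ and an injective linear map $R_1^\vee\to H^0(G)$, $\lambda\mapsto F_\lambda$, such that $F_\lambda(y)=0$ if and only if $\lambda(\sigma_y)=0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{common}
If $D$ and $\Theta$ have a common component, then $x+c$ lies on an elliptic component of $\Theta$.
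\end{lemma}

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
\emph{Degree one.} Let $\lambda\in R_1^\vee$ vanish on $V\cdot R'_0$. By Lemma \ref{sigma}, $F_\lambda$ vanishes on $D\smallsetminus\Theta$, which is dense in $D$ by Lemma \ref{common}. Since $D$ is reduced, $F_\lambda\in H^0(G(-D))$. This space has dimension one, because
\[
G(-D)\equiv5\Theta-4\Theta=\Theta.
\]
As $\lambda\mapsto F_\lambda$ is injective, $V\cdot R'_0$ has codimension at most one in $R_1$. Hence it equals the hyperplane $R'_1$.

\smallskip
\emph{Higher degrees.} First we check that $R=\bigoplus_{n\ge0} R_n$ is generated in degree $0$. (This is a case of Koizumi's theorem.) If $\lambda\in R_1^\vee$ vanishes on $V\cdot R_0$, then $F_\lambda$ vanishes outside $\Theta$, so $\lambda=0$. Lemma \ref{sigma} puts no condition on $c$, so we get
\[
H^0(L^5\otimes P_b)=V\cdot H^0(L^3\otimes P_b)\qquad\text{for all }b\in A.
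\]
For $n\ge1$, the products $\theta(z+a_1)\cdots\theta(z+a_{2n+3})$ with $\sum a_i=c$ span $R_n$, by \S\ref{notation}(\ref{span}). Applying the last equality to their first five factors gives $R_n=V\cdot R_{n-1}$.

Now let $S$ be the symmetric algebra of $V$, and let $Q=R/(S\cdot R'_0)$. This module is generated by the line $Q_0$, so it is a graded quotient of $S$. We have shown that $\dim Q_1=1$. Thus $Q$ is a quotient of a polynomial ring in one variable, and $\dim Q_n\le1$ for all $n$. Since $S\cdot R'_0\subset R'$ and each $R'_n$ is a hyperplane in $R_n$, we conclude that $S\cdot R'_0=R'$.
\end{proof}

\subsection{Proof of Lemma \ref{sigma}}
Fix $y$. By \eqref{xi} and the K\"unneth formula,
\[
\theta(w+z+y)\,\theta(w-z+y)=\sum_i v_i(z)\,u_i(w)
\]
with $v_i\in V$ and $u_i\in H^0(L^2\otimes P_{2y})$. Restrict \eqref{xi} and this identity to $w=z$. We find that $\theta(2z+y)$ is a section of $L^4\otimes P_{2y}$, so that $\sigma_y\in R_1$, and that
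\[
\theta(y)\,\sigma_y(z)=\sum_i v_i(z)\cdot\bigl(u_i(z)\,\theta(z-2y+c)\bigr).
\]
The sections in parentheses lie in $R_0$, and they vanish at $x$ when $y\in D$. This proves (1).

Now regard $\theta(2z+y)\theta(z-2y+c)$ as a section $\sigma$ of a line bundle on $A\times A$. We have just seen that this bundle restricts to $L^5\otimes P_c$ on every $A\times\{y\}$. By the seesaw principle it has the form $(L^5\otimes P_c)\boxtimes G$, and fixing $z$ shows that $G\equiv\Theta+4\Theta$. Thus $\sigma\in R_1\otimes H^0(G)$. We define $F_\lambda=(\lambda\otimes\mathrm{id})(\sigma)$, whose value at $y$ is $\lambda(\sigma_y)$ in a suitable trivialization of the fibre of $G$.

The map $\lambda\mapsto F_\lambda$ is injective provided the $\sigma_y$ span $R_1$. For $a\in A[5]$ we have
\[
2(z+a)+y=2z+(y+2a),\qquad (z+a)-2y+c=z-2(y+2a)+c.
\]
So $t_a^*\operatorname{div}(\sigma_y)=\operatorname{div}(\sigma_{y+2a})$, and the $\sigma_y$ span by \S\ref{notation}(\ref{span}). This proves (2). \qed

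\subsection{Proof of Lemma \ref{common}}
Decompose $A$ as in \S\ref{notation}(\ref{dec}); each $\Theta_i$ is symmetric because $\Theta$ is. Then $D=\sum\pi_i^{-1}(D_i)$, where
\[
D_i=\{y\in A_i: x_i-2y+c_i\in\Theta_i\}\equiv4\Theta_i.
\]
A common component gives an inclusion $\Theta_i\subset D_i$ for some $i$. The divisor $D_i$ is invariant under $A_i[2]$, so it contains all translates of $\Theta_i$ by $2$-torsion points. These are $4^{\dim A_i}$ distinct prime divisors, since the polarization is principal. Comparing degrees gives $4^{\dim A_i}\le4$. Hence $A_i$ is an elliptic curve and $\Theta_i$ is a point $\eta$ with $2\eta=e$. The inclusion $\eta\in D_i$ now reads $x_i+c_i=\eta$, as required. \qed

\smallskip
This completes the proof of Theorem \ref{A}.

\section{Jets separation and proof of Theorem \ref{C}}\label{second}

\subsection{Jets separation}
We use products of translates of one section, as in the proof of Lefschetz's embedding theorem. Bauer and Szemberg \cite{bs} applied this method to higher jets, and their results contain the next statement when $|L|$ has no fixed component.

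\begin{proposition}\label{jets}
Suppose that $(A,L)$ has no elliptic factor. Let $p\ge2$ and $M=L^{p+1}\otimes P_\alpha$. Then $j^q_M$ is surjective for $0\le q\le p$.
\end{proposition}

\begin{proof}
Write $M\cong L^p\otimes t_c^*L$, and choose $s\in H^0(L)$ with reduced divisor $X$. For $a\in X$ the section $t_a^*s$ vanishes at $e$. Let $\ell_a\in T^*$ be its differential there, defined up to a nonzero scalar. By \S\ref{notation}(\ref{tangent}), the products $\ell_{a_1}\cdots\ell_{a_q}$ with $a_i\in X$ span $S^qT^*$. Such a product is, up to a scalar, the image under $j^q_M$ of $t_{a_1}^*s\cdots t_{a_q}^*s\cdot u$, provided there is
\[
u\in H^0(L^{p-q}\otimes t^*_{c-a_1-\dots-a_q}L)\qquad\text{with }u(e)\neq0.
\]
For $q<p$, base point freeness provides $u$. For $q=p$, it exists when $c-\sum a_i$ is not a base point of $|L|$. It is enough that this open condition hold on a dense subset of $X^p$, because it is a closed condition for $\ell_{a_1}\cdots\ell_{a_p}$ to lie in the image of $j^p_M$.

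Suppose it does not. Then $X$ has components $Z_1,\dots,Z_p$ such that the irreducible closed set $F=c-(Z_1+\dots+Z_p)$ lies in the base locus. For dimension reasons,
\[
F=c-Z_1-a_2-\dots-a_p\qquad\text{for all }a_2\in Z_2,\ \dots,\ a_p\in Z_p.
\]
So $F$ is a fixed component $\pi_i^{-1}(\Theta_i)$, and it is invariant under translation by $Z_2-Z_2$. No nontrivial translation of $A_i$ preserves $\Theta_i$. Hence $\pi_i$ is constant on the divisor $Z_2$, and $\dim A_i=1$, contrary to the hypothesis.
\end{proof}

\subsection{Gaussian maps}
The isogeny $\xi$ splits gaussian maps into jet maps. For $p=0$ the next statement is Ohbuchi's criterion \cite{ohbuchi}. The consequence that $\gamma^p_{N^2,N^2\otimes P_\alpha}$ is onto whenever $N$ is $p$-immersive is a case of \cite[Theorem 1.4]{alvarado}.

\begin{proposition}\label{split}
Let $N$ be ample and symmetric, and let $p\ge0$. Then $\gamma^p_{N^2,N^2\otimes P_\alpha}$ is surjective if and only if $j^p_{N\otimes P_\beta}$ is surjective for every $\beta$ with $2\beta=\alpha$.
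\end{proposition}

\begin{proof}
The isogeny $\xi$ is \'etale, so $\xi_*\OO$ is the direct sum of the line bundles in the kernel of the dual isogeny. Since $\xi^*(P_\beta\boxtimes P_{\beta'})\cong P_{\beta-\beta'}\boxtimes P_{\beta+\beta'}$, these are the $P_\beta\boxtimes P_\beta$ with $2\beta=0$. Moreover $\Delta=\xi^{-1}(A\times\{e\})$ as schemes. By \eqref{xi} and the projection formula,
\[
\xi_*\bigl(\I_\Delta^q\otimes(N^2\boxtimes(N^2\otimes P_\alpha))\bigr)\cong\bigoplus_{2\beta=\alpha}N_\beta\boxtimes(\I_e^q\otimes N_\beta)
\]
for all $q$, compatibly with the inclusions as $q$ varies. As $\xi_*$ is exact, the K\"unneth formula identifies $\gamma^p_{N^2,N^2\otimes P_\alpha}$ with
\[
\bigoplus_{2\beta=\alpha}\mathrm{id}_{H^0(N_\beta)}\otimes j^p_{N_\beta}.
\]
All the spaces $H^0(N_\beta)$ are nonzero, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
The four conditions are invariant under translating $L$, so we take $L$ symmetric. If (1) fails, Propositions \ref{jets} and \ref{split} show that (2) and (3) fail. Proposition \ref{jets} also shows that every $N\otimes P_\alpha$ separates $p$-jets at $e$. Translations permute these bundles, so all of them are $p$-immersive and (4) fails too.

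If (1) holds, we may take $L=\OO_E(e)\boxtimes L_B$ with $L_B$ symmetric. A section of $\OO_E((p+1)e)$ vanishing to order at least $p$ at $e$ vanishes to order at least $p+1$, because $h^0(\OO_E(e))=h^0(\OO_E)$. So every form in the image of $j^p_N$ is zero on the tangent line of $E$, and $j^p_N$ is not onto. This gives (4). By Proposition \ref{split} with $\beta=0$ it also gives (3), hence (2). \qed

\section{A remark about Corollary \ref{B}}\label{remarks}

By Theorem \ref{sharp}, the map \eqref{single} fails to be surjective exactly when an elliptic component of $\Theta$ passes through $e$. On $E\times B$ this need not hold for every symmetric $\Theta$.

For example, let $A=E$ and let $\Theta$ be a point $\eta$ of order two. Then \eqref{single} becomes
\[
H^0(\OO_E(2e))\otimes H^0(\OO_E(\eta+e))\to H^0(\OO_E(\eta+3e)).
\]
By the base point free pencil trick its kernel is $H^0(\OO_E(\eta-e))=0$, so it is bijective. Thus \cite[Corollary B]{ap} is to be read with a suitable choice of the symmetric divisor, as in the statement given above. Theorem \ref{A} is not affected.

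\end{document}
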